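\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\usepackage{sectsty}
\sectionfont{\large}
\numberwithin{equation}{section}

\def\Eq#1{Eq.~(\ref{#1})}
\def\qmax{q_{\rm max}}
\def\tr{{\rm tr}\,}
\def\T{{\sf T}}

\title{Non-perturbative fluctuation bounds on charge and heat diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive fluctuation corrections and lower bounds for coupled diffusion constants without a loop expansion. For non-linear stochastic diffusion on a lattice, we prove an exact formula for the long-time tail of the currents, valid in any dimension and at any strength of the non-linearity. The tail is fixed by the physical diffusion matrix and its first derivatives. Its sign is opposite to the one on which the original fluctuation bound was based. The bound nevertheless holds, with explicit constants and for each diffusion constant separately, because it follows from positivity in any classical or quantum system with a hydrodynamic regime.
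\end{abstract}

\section{Introduction}
When momentum relaxes quickly, charge and heat spread by diffusion, and one may ask how small the two diffusion constants $D_{1,2}$ can be. A quantum lower bound was proposed in Ref.~\cite{Hartnoll}. Kovtun~\cite{Kovtun}, following an argument for the viscosity~\cite{KMR}, looked for a bound due to thermal fluctuations. In $d$ spatial dimensions he found at one loop
\begin{equation}
\label{eq:K1}
  D_1{+}D_2=(D_1^0{+}D_2^0)+\frac{C_d\,\qmax^d}{D_1^0{+}D_2^0}\,,
\end{equation}
where $D^0_{1,2}$ are bare values, $\qmax$ is the cutoff, and $C_d\geqslant0$ is built from derivatives of the transport coefficients. Minimizing at fixed $\tau^{-1}\sim(D_1^0{+}D_2^0)\qmax^2$ suggested
\begin{equation}
\label{eq:K2}
  D_1{+}D_2\;\gtrsim\;C_d^{2/(d+4)}\,\tau^{-d/(d+4)}\,.
\end{equation}
The minimum lies where the loop expansion fails. Moreover, Ref.~\cite{CDH} pointed out that \Eq{eq:K1} omits noise vertices and quartic vertices, and found that cutoff-dependent corrections have no definite sign. Later work therefore used long-time tails~\cite{MOH,CDH,MAD}. In particular, Delacr\'etaz~\cite{Del} bounded the diffusion constant of a single density in terms of a time defined by the coefficients of the loop expansion. A quantum bound on the equilibration time itself appears in~\cite{QMD}. On the rigorous side, the lower bounds of~\cite{Prosen,Doyon} need a non-linear equilibrium current, which is absent here. For interacting lattice gases with one density, one knows convergence rates with an unspecified exponent~\cite{FGW}, the leading decay of local observables~\cite{GY}, and the scaling limit of quadratic fields~\cite{GZ}. These results do not reach the tail of the total current.

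Here we remove the loop expansion from both the correction and the bound. Our main result is \Eq{eq:tail}, the exact long-time tail in the lattice-regulated theory of any number of diffusing densities. To our knowledge, this is the first proof of a mode-coupling amplitude for currents in such a theory. We also show that \Eq{eq:K1} is replaced by an exact inequality with the opposite sign. We then derive \Eq{eq:K2}, with explicit constants, from stronger bounds on the individual diffusion constants. One version is unconditional within the lattice theory. The other applies to any system, given a stated accuracy of hydrodynamics at the cutoff.

\section{Linear response}
Consider $N$ conserved densities $\varphi_a$, even under time reversal, whose mean values obey
\begin{equation}
\label{eq:hydro}
  \partial_t\varphi_a+\nabla{\cdot}{\bf j}_a=0\,,\qquad
  {\bf j}_a=-D_{ab}(\varphi)\nabla\varphi_b+\dots\,.
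\end{equation}
Fix an equilibrium state with densities $\rho_a$ and write $\phi=\varphi-\rho$. By a constant linear change of variables we make the static covariance of the $\phi_a$ the unit matrix. The Onsager relations then say that $D$ is symmetric. Its eigenvalues $D_a$ are therefore real, and we choose a basis in which $D(\rho)$ is diagonal. A comma denotes a derivative with respect to $\rho$ in this fixed basis.

To second order in $\phi$, the total current along the first axis is
\begin{equation}
\label{eq:Omega}
  \int\! j_a^1=\sum_{b<c}\Omega_{abc}\int\!\phi_b\,\partial_1\phi_c\,,\qquad
  \Omega_{abc}\equiv D_{ab,c}-D_{ac,b}\,.
\end{equation}
The coefficients $\Omega_{abc}$ can be measured by linear response in neighbouring equilibrium states. For $N=2$ we write $\Omega_a=\Omega_{a12}$ and $\Omega^2=\Omega_1^2+\Omega_2^2$.

In Ref.~\cite{Kovtun} the energy and charge currents are ${\bf j}_A=-\Pi_{A1}\nabla T-\Pi_{A2}\nabla\mu$, the static covariance is $T\chi$, and $\det\chi=T\,\partial(\epsilon,n)/\partial(T,\mu)$. With $\varpi_A=\partial_\mu\Pi_{A1}-\partial_T\Pi_{A2}$, the change of variables gives $\Omega^2=T^3\,\varpi{\cdot}\chi^{-1}\varpi/\det\chi$. The coefficient in \Eq{eq:K1} is then
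\begin{equation}
\label{eq:Cd}
  C_d=c_d\,\Omega^2\,,\qquad
  c_d=\int_{|q|<1}\frac{q_1^2}{q^2}=\frac{1}{d\,(4\pi)^{d/2}\,(d/2)!}\,.
\end{equation}
Momentum integrals carry the measure $d^dq/(2\pi)^d$, and $(d/2)!$ is defined by the gamma function. From now on $D$, $\Omega$ and $C_d$ are the physical, fully renormalized quantities.

\section{Fluctuation corrections}
To define the fluctuating theory beyond perturbation theory, we put it on the lattice $\mathbb Z^d$. The amount carried from $x$ to $x+e_i$ in time $dt$ is
\begin{equation}
\label{eq:model}
  -\Sigma(\bar\varphi)\,[\varphi(x{+}e_i)-\varphi(x)]\,dt+\sqrt{2\Sigma(\bar\varphi)}\;d{\cal W}_{x,i}\,,
\end{equation}
where $\bar\varphi=\frac12[\varphi(x)+\varphi(x{+}e_i)]$ and the ${\cal W}_{x,i}$ are independent $N$-component Brownian motions. The symmetric matrix $\Sigma$ is any function with two bounded continuous derivatives and $0<\sigma_-\leqslant\Sigma\leqslant\sigma_+$. Neither the derivatives nor $\sigma_+/\sigma_--1$ need be small. For every $\rho$, detailed balance holds in the state where the $\phi_a(x)$ are independent unit Gaussians.

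We work in infinite volume with extensive observables $U=\sum_x\T_xu$, where $\T_x$ is a translation. Their covariance per site defines a Hilbert space with product $(U,U')$ and norm $\|U\|$. For an ordinary random variable we write $|F|^2=\langle F{\cdot}F\rangle$. Let $\partial_{xa}=\partial/\partial\phi_a(x)$ and
$$
  (\Gamma U)_{ia}=(\partial_{e_ia}-\partial_{0a})\,U\,,
$$
which is an ordinary variable with $dN$ components. On these components $\Sigma$ acts block-diagonally, the $i$-th block being its value on the bond $(0,e_i)$. Observables evolve by $e^{-tH}$, where $H=\Gamma^*\Sigma\Gamma$ is the self-adjoint operator defined by the closed form $\langle\Gamma U{\cdot}\Sigma\Gamma U\rangle$. For a constant vector $\xi\in\mathbb R^{dN}$, the drift part of the total current is $J_\xi=-\Gamma^*\Sigma\xi$. We write $J_a$ when $\xi$ is the unit vector with indices $(1,a)$.

The Kubo formula takes the standard form for reversible dynamics~\cite{Spohn}. The total amount carried along the first axis is $X_a(t)=\int_0^tJ_a\,ds+{\cal M}_a$, where ${\cal M}$ is the noise term. Under time reversal $X$ is odd and $\int\! J$ is even, so the two are uncorrelated. Hence $\langle XX\rangle=\langle{\cal MM}\rangle-\langle\int\!J\int\!J\rangle$, which per site equals $2\int_0^tD(s)\,ds$ with
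\begin{equation}
\label{eq:Kubo}
  D(t)=D^0-\int_0^t{\cal C}(s)\,ds\,,\qquad D^0=\langle\Sigma\rangle\,,\qquad
  {\cal C}_{aa'}(t)=(J_a,e^{-tH}J_{a'})\,.
\end{equation}
The physical diffusion matrix is $D=D(\infty)$. At $t\neq0$ the correlator of the full currents is $-{\cal C}(|t|)$. Leaving out the correlation between the noise and the later drift would give $+{\cal C}$, and this is the origin of the sign in \Eq{eq:K1}.

By the spectral theorem and cubic symmetry, \Eq{eq:Kubo} gives the familiar variational formula
\begin{equation}
\label{eq:var}
  \xi{\cdot}D\xi=\inf_G\,\big\langle(\xi+\Gamma G){\cdot}\Sigma\,(\xi+\Gamma G)\big\rangle\,.
\end{equation}
Since $\langle\Gamma G\rangle=0$, we have $D\geqslant\sigma_-$. For $N=2$, take $G=\theta\sum_{x,y}f(y{-}x)\phi_1(x)\phi_2(y)$ with
$$
  \hat f(k)\equiv\sum_ye^{ik\cdot y}f(y)=\frac{i\sin k_1}{\lambda(k)+0^+}\,,\qquad
  \lambda(k)=\sum_i4\sin^2\frac{k_i}{2}\,.
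$$
Then $f(e_i)=\delta_{i1}I_d$, where the Brillouin zone integral $I_d=\int\sin^2k_1/\lambda(k)$ is the lattice version of $c_d\,\qmax^d$. Gaussian integration by parts turns the average in \Eq{eq:var} into
$$
  D^0_{aa}-2\theta I_d\,\Omega_a^0+\theta^2I_d\,(\tr D^0+I_d\Theta)\,,
$$
where $\Omega^0$ is formed from $D^0$, and $\Theta=D^0_{11,22}-2D^0_{12,12}+D^0_{22,11}$. Minimizing over $\theta$ and summing over $a$ gives
\begin{equation}
\label{eq:upper}
  D_1{+}D_2\;\leqslant\;(D_1^0{+}D_2^0)-\frac{I_d\,(\Omega^0)^2}{D_1^0{+}D_2^0+I_d\Theta}\,.
\end{equation}
This holds at any coupling. At weak coupling $\Theta$ is of higher order, and the last term is the correction in \Eq{eq:K1} with its sign reversed. The tadpole $\langle\Sigma\rangle-\Sigma(\rho)$, which can have either sign, is included in $D^0$. Thus the minimization that led to \Eq{eq:K2} is not available.

The cutoff-independent part of the correction can be found exactly. \emph{For every $d\geqslant1$, every $N$, and every $\Sigma$ as above, $D(\rho)$ is continuously differentiable, and as $t\to\infty$}
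\begin{equation}
\label{eq:tail}
  {\cal C}_{aa'}(t)=\sum_{b<c}\frac{2\pi\,\Omega_{abc}\,\Omega_{a'bc}}{[4\pi(D_b{+}D_c)\,t]^{1+d/2}}+o(t^{-1-d/2})\,.
\end{equation}
The proof occupies the next section. Integrating over time gives the rate of convergence of the Kubo formula,
\begin{equation}
\label{eq:run}
  D_{aa'}(t)-D_{aa'}=\sum_{b<c}\frac{\Omega_{abc}\,\Omega_{a'bc}}{d\,(D_b{+}D_c)^{1+d/2}\,(4\pi t)^{d/2}}+o(t^{-d/2})\,.
\end{equation}
At frequency $\omega$, the real part of the diffusion matrix exceeds $D$ by $\int_0^\infty(1-\cos\omega t)\,{\cal C}(t)\,dt$. For $N=2$ and $\omega\to0$, the trace of this excess is
$$
  \frac{\Omega^2\,|\omega|}{16\,(D_1{+}D_2)^2}\quad(d=2)\,,\qquad
  \frac{\Omega^2\,|\omega|^{3/2}}{12\sqrt2\,\pi\,(D_1{+}D_2)^{5/2}}\quad(d=3)\,.
$$
These are the expressions of Ref.~\cite{Kovtun}, with physical instead of bare coefficients and with the opposite sign.

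\section{Long-time tail}
We will show that $e^{-tH}J_a$ spreads over a distance of order $\sqrt t$, that its lowest moments are fixed by thermodynamic identities, and that at late times it evolves almost freely. An iteration over time scales then gives \Eq{eq:tail}. Several of the tools are borrowed: exponential weights~\cite{Davies}, differentiation with respect to the density in a polynomial basis~\cite{Bernardin}, correctors for non-gradient systems~\cite{Varadhan,GY,GZ}, and iteration around a limiting equation~\cite{AL,BKL}. Below, $K$ denotes constants which may change from line to line.

Expand observables in Wick monomials of $\phi$. An extensive $U$ is a sequence of symmetric, translation-invariant kernels $u_n=\langle\partial_{x_1a_1}\cdots\partial_{x_na_n}U\rangle$ of degree $n\geqslant1$, with
$$
  \|U\|^2=\sum_n\frac1{n!}\,{\sum}'\,u_n^2\,.
$$
The prime means that one point is held at the origin. Ordinary variables have the same expansion, starting at degree zero and without the prime. The kernels of $(\Gamma U)_{ia}$ are $u_n(e_ia,Y)-u_n(0a,Y)$, where $Y$ lists the other $n-1$ arguments. The operators $H_0=\Gamma^*\Gamma$ and $\bar H=\Gamma^*D\Gamma$ commute with the projection $P_n$ on degree $n$. They multiply $\hat u_n$ by $\sum_j\lambda(k_j)$ and $\sum_jD_{a_j}\lambda(k_j)$, respectively.

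\paragraph{Spreading.}
For a set of points, let $W$ be the sum of its extents (maximum minus minimum) along the $d$ axes. Let $w$ multiply the kernels of an extensive observable by $e^{W/\ell}$, and put $\|U\|_\ell=\|wU\|$. For ordinary variables define $w$ in the same way, but add the points $0,e_1,\dots,e_d$ before computing $W$. Then $w$ acts only on the fields at other sites, and so commutes with $\Sigma$. We claim that for all $\ell$ above some $\ell_0$,
\begin{equation}
\label{eq:spread}
  \|we^{-tH}U\|^2+\sigma_-\!\int_0^t|w\Gamma e^{-sH}U|^2\,ds\;\leqslant\;e^{Kt/\ell^2}\|wU\|^2\,.
\end{equation}
The same holds with $\nu w$ in place of $w$, where $\nu^2=1+n/\ell$. Here $n$ is the degree for extensive observables, and the degree plus one for ordinary variables.

To see this, note that $W(Y\cup e_i)$ and $W(Y\cup0)$ differ by at most one. When they differ, the added point in the wider set is the unique extreme point at one end of the $i$-th axis. A configuration has at most $2d$ such points, however large $n$ is. The terms of $\Gamma w^2U$ in which the difference falls on the weight are therefore controlled by $\|wU\|/\ell$, with no factor of $n$. Adding the points $0,e_1,\dots,e_d$ changes $W$ by at most $d$ more. Hence, degree by degree,
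$$
  \Gamma w^2U=w\,(w\Gamma U+r)\,,\qquad |r|\leqslant\frac K\ell\big(|w\Gamma U|+\|wU\|\big)\,.
$$
For large $\ell$ this gives
\begin{equation}
\label{eq:coerc}
  \langle\Gamma w^2U{\cdot}\Sigma\Gamma U\rangle\geqslant\frac{\sigma_-}{2}|w\Gamma U|^2-\frac K{\ell^2}\|wU\|^2\,.
\end{equation}
To include $\nu$, write the degree as $\sum\partial_{xa}^*\partial_{xa}$ and put $F=w\Gamma U$. The only new term is $\ell^{-1}\sum\langle\partial_{xa}(F+r){\cdot}(\partial_{xa}\Sigma)F\rangle$. It is at most $K\ell^{-1/2}|\nu(F+r)|\,|F|$ in magnitude, and is absorbed for large $\ell$.

Now restrict the form to the finite-dimensional space $n,W\leqslant M$, which both weights preserve. There \Eq{eq:spread} follows from \Eq{eq:coerc} and Gronwall's inequality. As $M\to\infty$ these Galerkin approximations converge, and Fatou's lemma gives the claim. The argument applies to $\bar H$ as well.

\paragraph{Moments.}
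Let $U_t=e^{-tH}J_a$. We claim that its kernels satisfy
\begin{equation}
\label{eq:mom}
  {\sum_{x_1\dots x_n}}\!\!{}'\;u_n=0\,,\qquad
  m^j_{bc}(t)\equiv\sum_yy^j\,u_2(0b,yc)\;\xrightarrow{\;t\to\infty\;}\;\delta^{j1}\Omega_{abc}\,,
\end{equation}
the first for all $t$, all $n$, and all species labels. For $z>0$ put $G=(z+H)^{-1}J_a$, $E_a=\xi+\Gamma G$ and $F=\Sigma E_a$, so that
\begin{equation}
\label{eq:res}
  zG=-\Gamma^*F\,,\qquad\langle F_{jb}\rangle=\delta_{j1}D_{ab}[z]\,,\qquad
  D[z]\equiv z\int_0^\infty\! e^{-zt}D(t)\,dt\,.
\end{equation}
For $\ell^2\gg1/z$, \Eq{eq:spread} makes $\|\nu wG\|$ and $|\nu w\Gamma G|$ finite, so the sums below converge absolutely. The kernels of $\Gamma^*F$ are lattice divergences and sum to zero. By uniqueness of the Laplace transform, this proves the first claim.

Let $S_c=\sum_y\partial_{yc}$. Summation by parts in degree two gives
\begin{equation}
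\label{eq:mz}
  z\int_0^\infty e^{-zt}\,m^j_{bc}(t)\,dt=\langle S_cF_{jb}\rangle-\langle S_bF_{jc}\rangle\,.
\end{equation}
The Schwarz inequality in $y$ bounds $\|S_cG\|$ and $|S_c\Gamma G|$ by multiples of the two weighted norms above. Also, $S_c$ commutes with $\Gamma$ and $\Gamma^*$, and $[S_c,\Sigma]=\Sigma_{,c}$. Therefore $S_cG$ is a finite-energy solution of
\begin{equation}
\label{eq:Gprime}
  (z+H)\,G'=-\Gamma^*\Sigma_{,c}E_a\,.
\end{equation}
The density $\rho$ enters only through the bounded operator $\Sigma(\rho+\bar\phi)$, so $\partial G/\partial\rho_c$ exists and solves the same equation. The solution is unique. Hence $S_cF=\partial F/\partial\rho_c$, and \Eq{eq:mz} equals $\delta^{j1}\Omega_{abc}[z]$, where $\Omega[z]$ is formed from $D[z]$.

Differentiating \Eq{eq:res} gives $D_{ab,c}[z]=\langle E_a{\cdot}\Sigma_{,c}E_b\rangle$. By \Eq{eq:var}, $\|H^{-1/2}J_a\|^2\leqslant\sigma_+$. The spectral theorem then shows that $E_a$ is analytic and bounded in the sector $|\arg z|\leqslant3\pi/4$, and converges there as $z\to0$. The same is true of $\Omega[z]$. For $z>0$, \Eq{eq:Gprime} gives $|\Gamma G'|\leqslant K|E_a|$, so $D_{ab,c}[z]$ is Lipschitz in $\rho$, uniformly in $z$. It follows that $D$ is continuously differentiable and that $\Omega[z]\to\Omega$. Finally, invert the Laplace transform along a fixed contour which avoids the origin and goes to infinity along $\arg\zeta=\pm3\pi/4$:
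$$
  m^j_{bc}(t)=\delta^{j1}\int\frac{d\zeta}{2\pi i\,\zeta}\;e^\zeta\,\Omega_{abc}[\zeta/t]\,.
$$
Dominated convergence gives the second claim in \Eq{eq:mom}.

\paragraph{Comparison with free evolution.}
We claim that there is a function $\eta(t)$, tending to zero as $t\to\infty$, such that for all $U$ and large $t$
\begin{equation}
\label{eq:hom}
  \|(e^{-tH}-e^{-t\bar H})\,U\|\leqslant\eta(t)\,\|U\|_{\sqrt t}\,.
\end{equation}
The main step is to show that, for fixed $n$ and in operator norm,
\begin{equation}
\label{eq:homres}
  \big[z(z+H)^{-1}-z(z+\bar H)^{-1}\big]P_n\to0\qquad(z\to0^+)\,.
\end{equation}
For $n=1$ this is trivial. For $n\geqslant2$, take any unit vectors $U$ of degree $n$, possibly depending on $z$. Put $Z=z(z+\bar H)^{-1}U$ and $h=\Gamma Z/\sqrt z$. In momentum space one reads off $\|H_0Z\|\leqslant Kz$ and
\begin{equation}
\label{eq:h}
  |h|\leqslant K\,,\qquad|\T_{e_i}h-h|^2\leqslant Kz\,,\qquad\sum_x|\Gamma\T_xh|^2\leqslant Kz\,.
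\end{equation}
As a function of $y$, $\partial_{ya}h$ has a bounded sum of squares, and its lattice gradient has sum of squares at most $Kz$. Telescoping along a line gives $|\partial_{ya}h|^2\leqslant K\sqrt z$. We may therefore delete from the kernel of $h$ all terms touching any fixed finite set of sites, at a cost $o(1)$.

Denote the Wick product by $\diamond$. At fixed degrees, $|F\diamond h|$ is at most a constant times $|F||h|$. If $F$ is a local polynomial, then after the deletion $F\diamond h$ is an ordinary product of independent variables. By density, for every fixed $F$ of bounded degree,
\begin{equation}
\label{eq:wick}
  \limsup_{z\to0}|F\diamond h|\leqslant K|F|\,,
\end{equation}
with $K$ independent of that degree.

Let $\xi_\alpha$ be the unit vectors of $\mathbb R^{dN}$. The infimum in \Eq{eq:var} is attained at some $E_\alpha$, with $E_\alpha-\xi_\alpha$ in the closure of the range of $\Gamma$. It satisfies $\Sigma E_\alpha=D\xi_\alpha+R_\alpha$, where $\langle R_\alpha\rangle=0$ and $\Gamma^*R_\alpha=0$ in each degree. Fix $\epsilon>0$ and make two approximations. First, choose local polynomials $g_\alpha$ of zero mean such that $E'_\alpha=\xi_\alpha+\Gamma\sum_x\T_xg_\alpha$ is within $\epsilon$ of $E_\alpha$. Second, choose $R'_\alpha$ within $\epsilon$ of $R_\alpha$, with zero mean, bounded degree, smooth momentum-space kernels, and $\Gamma^*R'_\alpha=0$. To construct it, approximate $R_\alpha$ by smooth kernels which vanish near the point where all momenta are zero, and apply the projection $1-\Gamma H_0^{-1}\Gamma^*$. This projection consists of permutations of momenta and of multipliers which are smooth away from that point.

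Now define
$$
  \tilde Z=Z+\sqrt z\,\sum_{x,\alpha}\T_x(g_\alpha\diamond h_\alpha)\,.
$$
Since $\hat g_\alpha$ is bounded, $\|\tilde Z-Z\|=O(\sqrt z)$. In $\Gamma\tilde Z$, the derivative falls on $\T_xg_\alpha$ for finitely many $x$, and there \Eq{eq:h} lets us replace $\T_xh$ by $h$. The terms in which it falls on $\T_xh$ are orthogonal for distant $x$ before symmetrization, so they are small by the last bound in \Eq{eq:h}. Thus $\Gamma\tilde Z/\sqrt z=\sum_\alpha E'_\alpha\diamond h_\alpha+o(1)$.

Delete from $h$ the sites on which $\Sigma$ and the $E'_\alpha$ depend, and multiply by $\Sigma$. The factor $\Sigma E'_\alpha$ is within $\epsilon$ of a polynomial on those sites, which in turn is within $K\epsilon$ of $D\xi_\alpha+R'_\alpha$. By independence and \Eq{eq:wick},
\begin{equation}
\label{eq:flux}
  \frac{\Sigma\Gamma\tilde Z-D\Gamma Z}{\sqrt z}=\sum_\alpha R'_\alpha\diamond h_\alpha+r\,,\qquad
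  \limsup_{z\to0}|r|\leqslant K\epsilon\,,
\end{equation}
with $K$ independent of $\epsilon$.

For the first term we have $\Gamma^*(R'\diamond h)=\sum_x\T_x(\beta\diamond h)$, where $\beta=\sum_{i,a}[\phi_a(e_i)-\phi_a(0)]\diamond R'_{ia}$. The kernels $\hat\beta$ are smooth and have degree at least two. They vanish at zero total momentum $p$, because $\sum_x\T_x\beta=\Gamma^*R'=0$. So $|\hat\beta|\leqslant K_\epsilon|p|$. In the product, $h$ carries momentum $-p$, and $\int|p|^2|\hat h|^2\leqslant Kz$ by \Eq{eq:h}. At least one momentum $k$ of $\beta$ remains free, and $H_0\geqslant\lambda(k)$. Therefore
\begin{equation}
\label{eq:sol}
  \|(z+H_0)^{-1/2}\,\Gamma^*(R'\diamond h)\|^2\leqslant K_\epsilon\int\frac z{z+\lambda(k)}\to0\,.
\end{equation}
Since $zU=(z+\bar H)Z$, we have the identity
$$
  \tilde Z-z(z+H)^{-1}U=(z+H)^{-1}\big[z(\tilde Z-Z)+\Gamma^*(\Sigma\Gamma\tilde Z-D\Gamma Z)\big]\,.
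$$
The operators $\sqrt z\,(z+H)^{-1}(z+H_0)^{1/2}$ and $(z+H_0)^{-1/2}\Gamma^*$ are bounded uniformly in $z$, the first because $H\geqslant\sigma_-H_0$. By Eqs.~(\ref{eq:flux}) and (\ref{eq:sol}), the right-hand side has norm at most $K\epsilon+o(1)$. This proves \Eq{eq:homres}.

As $P_n$ commutes with $\bar H$, \Eq{eq:homres} extends to powers of the resolvents by telescoping. Approximating $e^{1-1/x}$ by polynomials on $[0,1]$, setting $z=1/t$, and taking adjoints gives $P_n(e^{-tH}-e^{-t\bar H})\to0$ in norm.

It remains to control high degrees. On a line, summation by parts gives $\sum f^2\leqslant2\|\nabla f\|_2\|(1+|x|)f\|_2$. Apply this to one point of a kernel, holding another point at the origin. All $n$ points contribute equally to $|\Gamma P_nZ|^2$, so for any extensive $Z$
$$
  \sum_{n>n_0}\|P_nZ\|^2\leqslant2\,n_0^{-1/2}\,|\Gamma Z|\;\|(1+W)Z\|\,.
$$
For $Z=e^{-tH}U$ or $e^{-t\bar H}U$, the spectral theorem gives $|\Gamma Z|\leqslant K\|U\|/\sqrt t$, and \Eq{eq:spread} gives $\|(1+W)Z\|\leqslant K\sqrt t\,\|U\|_{\sqrt t}$. The sum is then at most $Kn_0^{-1/2}\|U\|^2_{\sqrt t}$. Letting $t\to\infty$ and then $n_0\to\infty$ proves \Eq{eq:hom}.

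\paragraph{Free decay.}
Let $\Psi_s[m]$ be the observable of degree two with kernel $i\,k{\cdot}m_{bc}\,e^{-(D_b+D_c)\lambda(k)s}$. Its norm is at most $K|m|s^{-\gamma}$, where $\gamma\equiv(d+2)/4$. Suppose that the kernels of $U$ sum to zero, and that $u_2$ has first moment $m$. Then for $s\geqslant\ell^2\geqslant1$,
\begin{equation}
\label{eq:free}
  \|e^{-s\bar H}U-\Psi_s[m]\|\leqslant K\,(\ell^2/s)^{\gamma+1/4}\,\|U\|_\ell\,.
\end{equation}
We check this degree by degree, using the Schwarz inequality with the weight $w$. Degree one vanishes. In degree two, $|\hat u_2-ik{\cdot}m|\leqslant Kk^2\ell^{2+d/2}\|U\|_\ell$, which gives the power $(d+4)/4$. In degrees three and four, $|\hat u_n|\leqslant K|k|\,\ell^{1+(n-1)d/2}\|U\|_\ell$, which gives the power $[(n-1)d+2]/4$. For $n\geqslant5$, $e^{-s\bar H}$ is a product of $n$ commuting heat kernels, each a contraction. Keep four of them, and hold a fifth point at the origin. The four heat kernels map summable to square-summable functions with norm at most $Ks^{-d}$, and the weight supplies $K\ell^{2d}$. This gives the power $d$, uniformly in $n$. All these powers are at least $\gamma+1/4$.

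\paragraph{Iteration.}
Put $y(t)=t^\gamma\|U_t\|_{\sqrt t}$, and evolve from $t$ to $Lt$ with $L\geqslant2$. By Eqs.~(\ref{eq:mom}), (\ref{eq:hom}) and (\ref{eq:free}), for $t$ above some $t_L$,
\begin{equation}
\label{eq:step}
  (Lt)^\gamma\,\big\|U_{Lt}-\Psi_{(L-1)t}[m(t)]\big\|\leqslant KL^{-1/4}\,y(t)\,,
\end{equation}
with $K$ independent of $L$. As $m(t)$ is bounded, $(Lt)^\gamma\|U_{Lt}\|\leqslant K[1+L^{-1/4}y(t)]$.

To restore the weight, use H\"older's inequality, $\|U\|_\ell\leqslant\|U\|^{1-1/p}\|U\|_{\ell/p}^{1/p}$, with $\ell=\sqrt{Lt}$ and $p=d+4$. For $L\geqslant p^2$, \Eq{eq:spread} gives $\|U_{Lt}\|_{\ell/p}\leqslant e^{Kp^2}\|U_t\|_{\sqrt t}$. Hence
$$
  y(Lt)\leqslant K\big[1+L^{-1/4}y(t)\big]^{1-1/p}\big[L^\gamma y(t)\big]^{1/p}
  \leqslant K\big[L^\gamma y(t)\big]^{1/p}+KL^{-1/(4p)}\,y(t)\,.
$$
For one sufficiently large $L$ this implies $y(Lt)\leqslant\frac12y(t)+{\rm const}$. By \Eq{eq:spread}, $y$ is bounded on $[t_L,Lt_L]$, and so it is bounded at all later times.

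Now return to \Eq{eq:step} with arbitrary $L$. Replacing $\Psi_{(L-1)t}[m(t)]$ by $\Psi_{Lt}[m(\infty)]$ changes its left-hand side by at most $K/L+o(1)$. Taking $t\to\infty$ and then $L\to\infty$ gives
\begin{equation}
\label{eq:profile}
  t^\gamma\,\big\|U_t-\Psi_t[m(\infty)]\big\|\to0\,.
\end{equation}
Finally, ${\cal C}_{aa'}(t)=(e^{-tH/2}J_a,e^{-tH/2}J_{a'})$, so that
$$
  {\cal C}_{aa'}(t)=\sum_{b<c}\Omega_{abc}\Omega_{a'bc}\int k_1^2\,e^{-(D_b+D_c)\lambda(k)t}+o(t^{-2\gamma})\,.
$$
The integral becomes Gaussian at large $t$, and \Eq{eq:tail} follows.

\section{Lower bounds}
In the lattice theory a bound follows directly. In the spirit of Ref.~\cite{Del}, define the relaxation time $\tau_*$ as the smallest number for which $D(t)\leqslant[1+(\tau_*/t)^{d/2}]\,D$ at all $t>0$. \Eq{eq:run} shows that $\tau_*$ is finite, and that
\begin{equation}
\label{eq:b1}
  D_a\;\geqslant\;\frac1{d\,(4\pi\tau_*)^{d/2}}\sum_{b<c}\frac{\Omega_{abc}^2}{(D_b{+}D_c)^{1+d/2}}\,.
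\end{equation}
For charge and heat, the sum over $a$ gives
\begin{equation}
\label{eq:b1sum}
  D_1{+}D_2\;\geqslant\;\big[(d/2)!\;C_d\big]^{2/(d+4)}\;\tau_*^{-d/(d+4)}\,.
\end{equation}
This is \Eq{eq:K2} with a definite constant, at any coupling. It becomes an equality if $\tau_*$ is instead read off from the late-time behaviour of $\tr D(t)$.

A second bound needs no model of the noise. Like the bounds of~\cite{Prosen,Doyon}, it projects the current on products of two densities, but we use the dissipative response instead of the equilibrium current. Take any translation-invariant system, classical or quantum, and let $(\cdot\,,\cdot)$ be the symmetrized covariance per unit volume. Choose a vector $v$, a cutoff $\qmax$ and a time $\tau$. Let $X=v_aX_a(\tau)$ be the total current integrated up to $\tau$, and define the equal-time observable
$$
  B=\sum_{b<c}\int_{x,y}f_{bc}(y{-}x)\,\phi_b(x)\,\phi_c(y)\,,\qquad
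  \hat f_{bc}(q)=iq_1\,v_a\Omega_{abc}\,\frac{1-e^{-(D_b+D_c)q^2\tau}}{(D_b{+}D_c)\,q^2}\,,
$$
with $\hat f=0$ for $|q|>\qmax$. In a quantum system we take the Hermitian part of $B$.

The covariance $(X,B)$ is a second-order response of $X$ to a local-equilibrium initial state. In \Eq{eq:hydro}, this response is found by inserting the linear solutions $\phi_b(q,t)=e^{-D_bq^2t}\phi_b(q,0)$ into \Eq{eq:Omega} and integrating over time. The resulting kernel is precisely $\hat f_{bc}$. Together with the Kubo formula and Gaussian statics, this gives the hydrodynamic values
\begin{equation}
\label{eq:three}
  (X,X)\simeq2\tau\,v{\cdot}Dv\,,\qquad
  (X,B)\simeq(B,B)\simeq{\cal I}\equiv\sum_{b<c}\int|\hat f_{bc}|^2\,.
\end{equation}
We say that hydrodynamics has accuracy $\delta<1$ at $(\qmax,\tau)$ if the three exact covariances differ from these values by a relative amount at most $\delta$. This makes quantitative the usual requirement that $\qmax$ lie in the hydrodynamic regime. Loops, higher derivatives and operator ordering all count towards $\delta$, which need not be small.

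The exact covariances obey $(X,X)(B,B)\geqslant(X,B)^2$. \emph{Therefore, whenever hydrodynamics has accuracy $\delta$,}
\begin{equation}
\label{eq:b2}
  v{\cdot}Dv\;\geqslant\;\Big(\frac{1-\delta}{1+\delta}\Big)^2\,\frac{\cal I}{2\tau}\,.
\end{equation}
For charge and heat, take $\tau^{-1}=(D_1{+}D_2)\qmax^2$, and take $v$ along each eigenvector in turn. Then
\begin{equation}
\label{eq:b2a}
  D_a\,(D_1{+}D_2)\;\geqslant\;\kappa\,c_d\,\Omega_a^2\,\qmax^d\,,\qquad
  \kappa=\Big(\frac{1-\delta}{1+\delta}\Big)^2\;\frac d2\int_0^1u^{d-3}\big(1-e^{-u^2}\big)^2du\,.
\end{equation}
The $\delta$-independent factor in $\kappa$ is about $0.098$, $0.137$ and $0.157$ for $d=1,2,3$. Summing over $a$ gives
\begin{equation}
\label{eq:b2sum}
  D_1{+}D_2\geqslant\big(\kappa\,C_d\,\qmax^d\big)^{1/2}\,,\qquad\text{that is,}\qquad
  D_1{+}D_2\geqslant(\kappa\,C_d)^{2/(d+4)}\,\tau^{-d/(d+4)}\,.
\end{equation}

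In the lattice theory the accuracy condition can be proved. Let ${\cal I}\neq0$, and let $\qmax\to0$ with $\tau\qmax^2$ fixed, so that ${\cal I}\propto\tau^{2-2\gamma}$. Then $(B,B)={\cal I}$ exactly, and $(X,X)/2\tau\to v{\cdot}Dv$ by \Eq{eq:Kubo}. Next, $(X,B)=\int_0^\tau(e^{-sH}v_aJ_a,B)\,ds$. Boundedness of $y$ and \Eq{eq:mom} give $|\hat u_2(q)|\leqslant K|q|$ at all times, so the times $s<\epsilon\tau$ contribute at most $K\epsilon\,{\cal I}$. For the remaining times \Eq{eq:profile} applies, and we find $(X,B)/{\cal I}\to1$. Thus every accuracy $\delta>0$ is reached at a non-zero cutoff.

\section{Discussion}
Mode coupling lowers the diffusion constants, as \Eq{eq:upper} shows, and yet there is a lower bound of the form~(\ref{eq:K2}). The two statements are compatible. Thermal fluctuations of charge and heat drive the total current~(\ref{eq:Omega}), and they do so for longer when diffusion is slow. The transport they cause cannot exceed the total variance of the transported charge or heat, which is itself proportional to $D$. If $D$ is too small, hydrodynamics must therefore fail at the scale in question. Unlike a bound on the sum, \Eq{eq:b2a} also prevents one diffusion constant from vanishing while the other stays finite, provided its $\Omega_a$ is non-zero.

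The results differ in scope. Eqs.~(\ref{eq:upper}), (\ref{eq:tail}) and (\ref{eq:b1}) are proved for the stochastic theory~(\ref{eq:model}), which has general density-dependent transport coefficients but constant susceptibilities. We have not proved them for a general equation of state, or for Hamiltonian dynamics. \Eq{eq:b2} applies to those cases too, but it presupposes a hydrodynamic regime and does not establish one. All the bounds are empty when $\Omega=0$. None contains $\hbar$, so they do not settle the proposal of Ref.~\cite{Hartnoll}.

The sign of the tail offers a test. Negative tails are familiar from diffusion in a static random medium~\cite{EMDB}, and here each density acts as a slowly relaxing random medium for the other. On the other hand, Ref.~\cite{MOH} reported a positive tail in fermion chains of up to 18 sites. If the late-time behaviour of those chains is that of \Eq{eq:model}, with $\Omega\neq0$, their current correlator must change sign at longer times in larger systems. \Eq{eq:tail} then fixes its amplitude from the temperature and density dependence of the dc coefficients, with no adjustable parameter.

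\end{document}
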